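\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the isomorphism lemma for graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bell and Zhang showed that a connected graded algebra with finitely many
generators, all of degree one, is determined among such algebras by its
ungraded isomorphism class. We deduce this from a single dimension count,
without examining any relations. The argument also gives a version that
holds over every commutative base ring.
\end{abstract}

\maketitle

\section*{Introduction}

Deciding whether two graded algebras are isomorphic is much easier if one
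may assume that the isomorphism preserves degrees. A theorem of Bell and
Zhang \cite{BZ}, later extended in \cite{Dr, Ga, GW}, often allows this.
The purpose of this note is to give a short proof of it.

Algebras are associative and unital over a field $k$, and gradings are
indexed by the nonnegative integers. A graded algebra $A$ is
\emph{connected} if $A_0=k$. We write $A_{<n}=\bigoplus_{i<n}A_i$, and
define $A_{\leq n}$, $A_{\geq n}$ and $A_{>n}$ in the same way.

\begin{theorem}[{\cite[Theorem 0.1]{BZ}}]
\label{thm:main}
Suppose that each of the connected graded algebras $A$ and $B$ is generated
by finitely many elements of degree $1$. If there is an algebra isomorphism
$A\to B$, then there is one that preserves degrees.
\end{theorem}

The proof gives the following explicit form of \cite[Corollary 0.2]{BZ}.

\begin{corollary}
\label{cor:explicit}
Let $R=\bigoplus_i A_i=\bigoplus_i B_i$ be two connected gradings of one
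algebra, both generated in degree $1$, with $\dim A_1<\infty$. For
$a\in A_n$ there is a unique $a'\in A_{<n}$ such that $a-a'\in B_{\geq n}$.
Sending $a$ to the $B_n$-component of $a-a'$ defines an automorphism of $R$
that carries $A_n$ onto $B_n$ for every $n$.
\end{corollary}

It also shows that the hypothesis on the generators of $B$ can be traded
for a numerical one.

\begin{theorem}
\label{thm:hilbert}
Let $A$ be as in Theorem {\rm\ref{thm:main}}, and let $B$ be any connected
graded algebra that is isomorphic to $A$ as an ungraded algebra. Then
$\dim B_{<n}\leq \dim A_{<n}$ for all $n$. If $A$ and $B$ have the same
Hilbert series, then they are isomorphic as graded algebras.
\end{theorem}

The proof in \cite{BZ} rewrites each relation in terms of iterated
commutators and proceeds by induction on its degree; \cite{Ga} and
\cite{GW} adapt this method to path algebras and Poisson algebras. The
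closest work to ours is that of Dramburg \cite{Dr}, who allows semisimple
degree zero parts and avoids commutators. The decomposition
$R=A_{<n}\oplus B_{\geq n}$ used below is due to him
\cite[Lemma 5.4 and Proposition 5.5]{Dr}, and the isomorphism we obtain
agrees with his. He first analyzes tangent bimodules and then constructs
maps $A_n\to B_n$ by lifting to a tensor algebra. The directness of the
sum, the independence of the lift and the bijectivity of the maps are
proved together, by an induction in which each depends on the others.

Two observations make these steps unnecessary. First, the sum is direct by
symmetry alone, for every $n$, before any map has been constructed. This is
the count that gives $\dim A_1=\dim B_1$ in \cite{BZ}, applied to whole
truncations. Second, the decomposition by itself yields the isomorphism,
through the subspaces $A_{\leq n}\cap B_{\geq n}$, so there are no lifts to
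choose and no relations to check. Intersecting two opposite filtrations in
this way is a classical device, which we borrow from Hodge theory
\cite[\S 1.2]{De}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

In the two lemmas, $R=\bigoplus_i A_i=\bigoplus_i B_i$ is an algebra with
two gradings, and $A$ and $B$ denote the resulting graded algebras. We do
not yet assume that $A_0=k$, since the extra generality is used in
Section \ref{sec:other}.

\begin{lemma}
\label{lem:sum}
If $A_{\leq 1}$ generates $R$ and $R=A_0+B_{\geq 1}$, then
$R=A_{<n}+B_{\geq n}$ for all $n$.
\end{lemma}

\begin{proof}
Put $V=A_{\leq 1}\cap B_{\geq 1}$. Then $A_{\leq 1}=A_0+V$, and $V$ is
stable under left and right multiplication by $A_0$. Hence
$R=\sum_{i\geq 0}V^i$, where $V^0=A_0$. The terms with $i<n$ lie in
$A_{<n}$, and those with $i\geq n$ lie in $B_{\geq n}$.
\end{proof}

\begin{lemma}
\label{lem:opposite}
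If $R=A_{<n}\oplus B_{\geq n}$ for all $n$, then $A\cong B$ as graded
algebras.
\end{lemma}

\begin{proof}
Put $C_n=A_{\leq n}\cap B_{\geq n}$. Intersecting
$R=A_{<n}\oplus B_{\geq n}$ with $A_{\leq n}$, and
$R=A_{\leq n}\oplus B_{>n}$ with $B_{\geq n}$, we get
$$A_{\leq n}=A_{<n}\oplus C_n \qquad\text{and}\qquad
B_{\geq n}=C_n\oplus B_{>n}.$$
So taking the degree $n$ component in either grading gives linear
bijections
$$A_n\xleftarrow{\ \alpha_n\ }C_n\xrightarrow{\ \beta_n\ }B_n.$$
If $c\in C_m$ and $c'\in C_n$, then $cc'\in C_{m+n}$. Comparing top
components in $A$ and bottom components in $B$ gives
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\alpha_{m+n}(cc')=\alpha_m(c)\alpha_n(c'),\qquad
\beta_{m+n}(cc')=\beta_m(c)\beta_n(c').
\end{equation}
Also $\alpha_0(1)=\beta_0(1)=1$. Therefore
$\bigoplus_n\beta_n\alpha_n^{-1}\colon A\to B$ is an isomorphism of graded
algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
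Use the given isomorphism to view $A$ and $B$ as two gradings of one
algebra $R$. Since $A_0=B_0=k$, Lemma \ref{lem:sum} applies and gives
$R=A_{<n}+B_{\geq n}$. Thus
\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
\dim B_{<n}=\dim R/B_{\geq n}\leq \dim A_{<n}<\infty.
\end{equation}
Exchanging $A$ and $B$ gives the reverse inequality. Hence the surjection
$A_{<n}\to R/B_{\geq n}$ is bijective, that is,
$R=A_{<n}\oplus B_{\geq n}$. Now apply Lemma \ref{lem:opposite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By \eqref{E1.2.2}, $B_1$ is finite dimensional too, so the preceding proof
applies. The element $a'$ exists and is unique because
$R=A_{<n}\oplus B_{\geq n}$, and $a-a'=\alpha_n^{-1}(a)$.
\end{proof}

The correction term $a'$ cannot be left out.

\begin{example}
Let $R=k[x,y]=k[u,v]$, where $x=1+u$ and $y=v+u^2$. Let $A_1=kx+ky$ and
$B_1=ku+kv$. The $B_1$-components of $x$ and $y$ are $u$ and $v$, but the
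$B_2$-component of $xy$ is $uv+u^2$. For $a=xy$ we have $a'=y$, and
$a-a'=uv+u^3$ has the required $B_2$-component $uv$.
\end{example}

\section{Application 1: Hilbert series}
\label{sec:hilbert}

The generators of $B$ entered the argument only through the reverse of the
inequality \eqref{E1.2.2}.

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
View $A$ and $B$ as gradings of one algebra $R$. Lemma \ref{lem:sum} gives
$R=A_{<n}+B_{\geq n}$, and hence \eqref{E1.2.2}. If the Hilbert series
agree, then the two dimensions in \eqref{E1.2.2} are equal for all $n$.
So the sums are direct, and Lemma \ref{lem:opposite} applies.
\end{proof}

By \cite[Example 1.3]{BZ}, equality of Hilbert series is not sufficient
when neither algebra is generated in degree $1$.

\section{Application 2: other settings}
\label{sec:other}

We first recover Dramburg's theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Dr}}]
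Let $A$ and $B$ be graded algebras with finite dimensional homogeneous
components, generated in degrees $0$ and $1$, and with $A_0$ and $B_0$
semisimple. If $A$ and $B$ are isomorphic, then they are isomorphic as
graded algebras.
\end{theorem}

\begin{proof}
View $A$ and $B$ as gradings of one algebra $R$. We treat degree zero as in
\cite[Section 3]{Dr}. The ideal $A_0\cap B_{\geq 1}$ of the semisimple
algebra $A_0$ is generated by an idempotent $e$. Since
$e=e^n\in B_{\geq n}$ for all $n\geq 1$, we have $e=0$. So $A_0$ embeds in
$R/B_{\geq 1}\cong B_0$, and likewise $B_0$ embeds in
$R/A_{\geq 1}\cong A_0$. Comparing dimensions gives
$R=A_0+B_{\geq 1}=B_0+A_{\geq 1}$. Thus Lemma \ref{lem:sum} applies in both
directions, and the proof of Theorem \ref{thm:main} goes through unchanged.
\end{proof}

Next we change the base ring. We use a theorem of Vasconcelos: a surjective
endomorphism of a finitely generated module over a commutative ring is
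injective \cite[Theorem 2.4]{Ma}.

\begin{theorem}
Theorem {\rm\ref{thm:main}} holds for algebras over an arbitrary
commutative ring $k$.
\end{theorem}

\begin{proof}
The proofs of the two lemmas do not use that $k$ is a field. By Lemma
\ref{lem:sum}, the projections
$$p\colon A_{<n}\to R/B_{\geq n}\cong B_{<n},\qquad
q\colon B_{<n}\to R/A_{\geq n}\cong A_{<n}$$
are surjective. The $k$-module $A_{<n}$ is finitely generated, so $qp$ is
injective, and hence so is $p$. Thus $R=A_{<n}\oplus B_{\geq n}$, and
Lemma \ref{lem:opposite} applies.
\end{proof}

Finally, suppose that $R$ carries a Poisson bracket with
$\{A_i,A_j\}\subseteq A_{i+j}$ and $\{B_i,B_j\}\subseteq B_{i+j}$ for all
$i,j$. Then $\{C_m,C_n\}\subseteq C_{m+n}$, and \eqref{E1.2.1} holds with
brackets in place of products. So the isomorphism of Lemma
\ref{lem:opposite} preserves the bracket, which proves the Poisson version
of Theorem \ref{thm:main} due to Gaddis and Wang \cite[Theorem 4.2]{GW}.

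\begin{thebibliography}{GW}

\bibitem[BZ]{BZ}
J. Bell and J.J. Zhang,
\emph{An isomorphism lemma for graded rings},
Proc. Amer. Math. Soc. \textbf{145} (2017), 989--994; arXiv:1509.08812.

\bibitem[De]{De}
P. Deligne,
\emph{Th\'eorie de Hodge, II},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{40} (1971), 5--57.

\bibitem[Dr]{Dr}
D. Dramburg,
\emph{Isomorphisms of graded semiconnected algebras},
preprint (2026), arXiv:2609.03288.

\bibitem[Ga]{Ga}
J. Gaddis,
\emph{Isomorphisms of graded path algebras},
arXiv:1712.01650.

\bibitem[GW]{GW}
J. Gaddis and X. Wang,
\emph{The Zariski cancellation problem for Poisson algebras},
arXiv:1904.05836.

\bibitem[Ma]{Ma}
H. Matsumura,
\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8,
Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
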